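# Energy decay for indirectly damped waves whose speeds cross

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two wave equations on a closed manifold, coupled through the velocities, of which only one is damped. For constant speeds, the energy of smooth solutions is known to decay exponentially if the speeds are equal and like $t^{-1}$ if they differ. We treat variable and anisotropic speeds whose characteristic sets intersect. If every undamped ray passes through a crossing of order $m$, the energy decays like $t^{-(m+1)}$, and this exponent is optimal when no crossing has higher order. A change of sign of the difference of the speeds along every ray gives $t^{-2}$, with no non-degeneracy condition. On a negatively curved surface one crossing point suffices. In dimension one we determine the growth of the resolvent for arbitrary smooth coefficients, and obtain a necessary and sufficient condition for exponential stability.

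## 1. Introduction

The subject of this paper is the decay of waves that are damped only through their interaction with other waves. On a closed manifold $M$ we consider

$$
\begin{cases}
\partial_t^2u+L_1u+b\,\partial_tv=0,\\
\partial_t^2v+L_2v-b\,\partial_tu+a\,\partial_tv=0.
\end{cases}\tag{1.1}
$$

Here $L_1,L_2$ are Laplace-type operators for two metrics $g_1,g_2$, the function $a\ge0$ is the damping, and $b$ is the coupling. The wave $u$ can lose energy only by handing it to $v$.

The efficiency of this mechanism is governed by the *equal wave speeds* condition, which goes back to the Timoshenko beam [Sou]; see [AKS] for non-uniform beams and [ACK] for abstract systems. Alabau-Boussouira, Wang and Yu [AWY] studied (1.1) with equal speeds and left the case of different speeds open. For constant speeds in a Euclidean domain, Kassem, Mortada, Toufayli and Wehbe [KMTW] obtained exponential decay when the speeds agree and the rate $t^{-1}$ otherwise, the latter being optimal in dimension one; see also [GKMW]. Dehman, Le Rousseau and Léautaud [DLL] found the corresponding alternative for controllability on closed manifolds.

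In the results on (1.1) just quoted, the two characteristic sets are either identical or disjoint. For two independent metrics they may well intersect along a hypersurface, and we know of no result that determines the decay rate in that case.

Our purpose is to determine it. The rates form a scale $t^{-(m+1)}$ indexed by the order $m$ of the crossing, and the known rate $t^{-1}$ is the case $m=0$ (Theorems 1 and 2). In dimension one the answer is complete (Theorem 3). There, exponential stability is equivalent to equality of *travel times* on a set of positive measure, and it can hold although the speeds agree on no interval.

The key idea comes from the work of Assal, Fujiié and Higuchi [AFH] on resonances of one-dimensional Schrödinger systems, which extends [FMW]. They avoid a normal form for the coupled system. Instead they express the amplitude transferred at a crossing as an inner product of solutions of the two scalar equations, and evaluate it by degenerate stationary phase. The result is $h^{1/(m+1)}$ times a non-zero constant, and Green's formula turns its square into a decay rate. We prove an operator-valued form of their computation, valid in every dimension, and use the invertibility of its leading coefficient to recover $u$ from $v$. Upper bounds for such transfer operators appear in [KR]; the point here is a lower bound.

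Two further arguments are needed. Crossings with no finite-order structure are handled by a commutator which measures the flux of $u$ through the characteristic set of $L_2$. Optimality is proved by averaging the transfer over a spectral window, in the spirit of Sjöstrand's results on the mean damping of eigenmodes [Sj].

Section 2 contains the assumptions and the results. Section 3 is the microlocal study of a crossing. In Section 4 we deduce the upper and lower resolvent bounds.

## 2. Assumptions and main results

### 2.1. Precise assumptions

Let $M$ be a closed connected manifold of dimension $n\ge1$, with a smooth positive density. Let $L_j=-\operatorname{div}(g_j\nabla)+W_j$, where $g_j$ is a smooth metric on $T^*M$ and $W_j$ is a smooth real function such that $L_j$ is positive definite. We denote the principal symbol of $L_j$ by $g_j(x,\xi)$ and set

$$\Gamma_j=\{g_j=1\},\qquad \Sigma=\Gamma_1\cap\Gamma_2,\qquad q=g_2-g_1,\qquad H=H_{g_1}.$$

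A *trajectory of $g_j$* is an integral curve of the Hamiltonian field $H_{g_j}$ in $\Gamma_j$. Functions on $M$ are identified with their lifts to $T^*M$. The following assumption is made throughout.

**Assumption 1.** The functions $a\ge0$ and $b\not\equiv0$ are smooth and real. The set $\Omega=\{a>0\}$ contains $\operatorname{supp}b$ and meets every trajectory of $g_2$.

**Definition 2.1.** A point $\rho\in\Sigma$ with $b(\rho)\ne0$ is a *crossing point of order $m\ge1$* if, near $\rho$, we have $q=e f^m$ with smooth real functions $e,f$ such that
$$e(\rho)\ne0,\qquad f(\rho)=0,\qquad Hf(\rho)\neq0.$$
Let $\mathcal G_m\subset\Gamma_1$ be the union of the trajectories of $g_1$ which

- for $m=0$, meet $\{b\ne0\}$;
- for $m=1$, contain a crossing point of some order, or a segment in $\{b\neq0\}$ at whose ends $q$ has strictly opposite signs;
- for $m\ge2$, contain a crossing point of order at least $m$.

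**Assumption 2$_m$.** Either $\mathcal G_m=\Gamma_1$, or $(M,g_1)$ is an oriented surface with Anosov geodesic flow and $\mathcal G_m\ne\emptyset$.

Write $w=(u,v)$, $\mathbf L=\operatorname{diag}(L_1,L_2)$ and $\mathbf D=\begin{pmatrix}0&b\\-b&a\end{pmatrix}$. The energy is $\mathcal E=\langle\mathbf Lw,w\rangle+\|\dot w\|^2$. In the corresponding Hilbert space, (1.1) is a contraction semigroup with generator
$$\mathcal A(w,\dot w)=(\dot w,-\mathbf Lw-\mathbf D\dot w).$$
We shall see that $\mathcal A$ has no spectrum on $i\mathbb R$, and we put $X(\lambda)=(i\lambda-\mathcal A)^{-1}$. The *decay exponent* is the supremum of the numbers $\beta$ for which

$$\mathcal E(t)\le Ct^{-\beta}\|U_0\|_{D(\mathcal A)}^2\qquad(t\ge1,\ U_0\in D(\mathcal A)),\tag{2.1}$$

where $U_0$ is the initial datum. By the Borichev–Tomilov theorem [BT, Theorem 2.4], (2.1) with $\beta>0$ is equivalent to $\|X(\lambda)\|=O(|\lambda|^{2/\beta})$ as $|\lambda|\to\infty$. The coefficients are real, so it suffices to consider $\lambda\to+\infty$.

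### 2.2. Main results

**Theorem 1.** *Under Assumption 2$_m$ we have $\|X(\lambda)\|=O(\lambda^{2/(m+1)})$. Hence (2.1) holds with $\beta=m+1$.*

The lower bounds need no assumption on the flow of $g_1$. For a sufficiently large constant $R$, set
$$G(\lambda)=\sup_{|\lambda'-\lambda|\le R}\|X(\lambda')\|.$$

**Theorem 2.** *The following bounds hold for all large $\lambda$.*

1. *If $\Sigma\cap\operatorname{supp}b=\emptyset$, then $G(\lambda)\gtrsim\lambda^2$.*
2. *If $dq\ne0$ on $\Sigma\cap\operatorname{supp}b$, then $G(\lambda)\gtrsim\lambda$.*
3. *Let $g_2=c(x)g_1$ and $m\ge1$. Suppose that near each of its zeros in $\operatorname{supp}b$, the function $c-1$ has the form $e(x)f(x)^k$, with $e\ne0$, $df\neq0$ and $1\le k\le m$. Then $G(\lambda)\gtrsim\lambda^{2/(m+1)}/\log\lambda$.*

Thus the decay exponent is exactly $m+1$ when Assumption 2$_m$ holds together with the matching hypothesis of Theorem 2. The following case is an immediate consequence.

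**Corollary 2.2.** *Let $(M,g_1)$ be an oriented surface of negative curvature.*

- *If $dq\ne0$ on $\Sigma\cap\operatorname{supp}b$, and $b\,Hq\ne0$ at one point of $\Sigma$, then the decay exponent is $2$.*
- *In the setting of Theorem 2(3), if $k=m$ at one zero of $c-1$ where $b\ne0$, then the decay exponent is $m+1$.*

Now let $M=\mathbb R/\mathbb Z$ and $g_j=c_j(x)^2\xi^2$ with $c_j>0$. Define on $\mathbb R$ the travel times and their difference,
$$\tau_j(x)=\int_0^x\frac{dy}{c_j(y)},\qquad\varphi=\tau_1-\tau_2,$$
and put
$$\kappa(\lambda)=\big\|b\,e^{i\lambda\varphi}\big\|_{H^{-1}(0,2)}^2 .$$

**Theorem 3.** *On the circle, $G(\lambda)\asymp1/\kappa(\lambda)$ for large $\lambda$. The semigroup is exponentially stable if and only if, for some $s\in\mathbb R$, the set $\{x:\varphi(x)=s,\ b(x)\ne0\}$ has positive measure.*

We do not treat boundaries, nor couplings outside the damped region. For $n,m\ge2$ the two resolvent bounds differ by a logarithm, which does not affect the decay exponent.

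### 2.3. Examples

Let $g_1$ be the round metric on $S^2$ and let $a,b$ be positive constants. Take $g_2=(1+f/2)g_1$ with $f=x_1^3+x_2^3+x_3^3$. The function $f$ is odd and vanishes identically on no great circle, so $\mathcal G_1=\Gamma_1$. Its zero set is regular, so the decay exponent is $2$. On the great circle $x_1+x_2=0$ we have $f=x_3^3$. This trajectory has no transversal crossing, and it belongs to $\mathcal G_1$ only because of the change of sign.

On the circle, let $b=1$ and let $K$ be a Cantor set of positive measure. If $\varphi\ge0$ is periodic and vanishes exactly on $K$, the speeds agree on no interval, and yet the system is exponentially stable. If instead $\varphi'\ge0$ vanishes exactly on $K$, the speeds agree on a set of positive measure, and the system is not exponentially stable.

## 3. Microlocal connection at a crossing point

### 3.1. Statement

We use the semiclassical calculus of [Zw]. Put $P_j=h^2L_j-1$. Let $h\to0$ along a sequence, and let $u,v$ be bounded in $L^2$ and satisfy

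$$P_1u=o(h\ell),\qquad P_2v-ihbu=o(h\ell),\qquad v=o(\ell)\ \text{ in }L^2_{\rm loc}(\Omega),\tag{3.1}$$

with $\ell=\ell(h)\le1$. After extracting a subsequence, $u$ has a semiclassical measure $\mu$. Since $P_1u=o(h)$, this measure is carried by $\Gamma_1$, is invariant under the flow of $H$, and has mass $\lim\|u\|^2$.

**Proposition 3.1.** *If (3.1) holds with $\ell=h^{1/(m+1)}$, then $\mu$ vanishes near every point of $\mathcal G_m$.*

The case $m=0$ is immediate. If $\Psi$ is compactly microlocalized over $\Omega$, then $ih\Psi bu=\Psi P_2v+o(h^2)=o(h)$. Hence $\mu=0$ on $\{b\ne0\}$, and invariance gives the claim.

Note that (3.1) remains true when $\ell$ is increased. By invariance, it therefore suffices to treat a crossing point of order exactly $m$ with $\ell=h^{1/(m+1)}$, and a change of sign with $\ell=h^{1/2}$.

### 3.2. Asymptotics of the transfer operator

For $m\ge1$ and real $x\ne0$, let
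$$\omega_m(x)=\int_{\mathbb R}e^{ixs^{m+1}/(m+1)}ds=2\,\Gamma\Big(\frac{m+2}{m+1}\Big)\Big(\frac{m+1}{|x|}\Big)^{\frac1{m+1}}\times
\begin{cases}e^{\frac{i\pi\operatorname{sgn}x}{2(m+1)}}&m\text{ odd},\\ \cos\frac{\pi}{2(m+1)}&m\text{ even}.\end{cases}$$
Up to normalization this is the coefficient of [AFH]. It never vanishes.

**Lemma 3.2.** *Let $E(t)$ and $N(t)$, $|t|\le\delta$, be $C^1$ families of operators on a Hilbert space, possibly depending on $h$. Suppose that $E(t)$ is self-adjoint and that $E,E^{-1},E',N,N'$ are uniformly bounded. Let $V(t)$ be the unitary solution of*
$$(hD_t+t^mE(t))V=0,\qquad V(0)=I.$$
*Then, with $\ell=h^{1/(m+1)}$, we have in operator norm*
$$\int_{-\delta}^{\delta}V(t)^*N(t)\,dt=\ell\,\omega_m(E(0))N(0)+o(\ell).$$

*Proof.* Let $r=\ell^{-1/(2m+3)}$. For $|t|\ge r\ell$, write $V^*=-iht^{-m}(V^*)'E^{-1}$ and integrate by parts. This region contributes $O(h(r\ell)^{-m})=O(\ell r^{-m})$.

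For $|t|\le r\ell$, Duhamel's formula gives
$$V(t)=\exp\Big(-\frac{it^{m+1}E(0)}{(m+1)h}\Big)+O\big(|t|^{m+2}/h\big),$$
and $N(t)=N(0)+O(|t|)$. This region therefore contributes
$$\ell\int_{-r}^re^{is^{m+1}E(0)/(m+1)}ds\;N(0)+O(r^{m+3}\ell^2).$$
By the spectral theorem, the last integral is $\omega_m(E(0))+O(r^{-m})$. Since $r^{m+3}\ell=r^{-m}\to0$, the lemma follows. ∎

### 3.3. Crossing points of order $m$ (first part of the proof of Proposition 3.1)

Let $\rho$ be such a point. Solve $Ht=1$ with $t=0$ on $\{f=0\}$, and complete $t$ and $\tau=g_1-1$ to symplectic coordinates $(t,y;\tau,\eta)$ centered at $\rho$. Then $g_2-1=\tau+t^m\tilde e$ with $\tilde e(0)\ne0$. By the implicit function theorem,
$$g_2-1=k\cdot\big(\tau+t^m\hat e(t,y,\eta)\big),\qquad k(0)=1,\quad\hat e(0)\neq0.$$
Extend $\hat e$ to a real symbol which is bounded with all its derivatives and bounded away from zero. Its Weyl quantization $E(t)$ on $L^2(\mathbb R^{n-1}_y)$ satisfies the hypotheses of Lemma 3.2 for small $h$.

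Quantize the change of coordinates, and remove the lower-order terms of $P_1$ by an elliptic conjugation, as in [Zw, Theorem 12.3]. Then $P_1$ becomes $hD_t$ microlocally near $0$. Let $\tilde u,\tilde v$ be the images of $u,v$. Microlocally in a small box $\mathcal N=\{|t|,|\tau|,|y|,|\eta|<3\delta\}$, (3.1) becomes

$$D_t\tilde u=o(\ell),\qquad\tilde v=o(\ell),\qquad(hD_t+t^mE(t))\tilde v=h\operatorname{Op}(ib/k)\tilde u+o(h\ell).\tag{3.2}$$

Indeed, the lower-order terms in the last equation are $O(h)\tilde v+O(h^2)\tilde u$, and both are $o(h\ell)$.

Let $\sigma=\sigma_1(t)\sigma_2(\tau,y,\eta)$ be a cutoff which equals $1$ near $0$ and is supported in the box of size $\delta$. Put $v_1=\sigma_1(t)\operatorname{Op}(\sigma_2)\tilde v$. The commutator created by this cutoff is $O(h)$ and acts on $\tilde v$. Hence
$$(hD_t+t^mE(t))v_1=h\operatorname{Op}(i\sigma b/k)\tilde u+o(h\ell)\quad\text{in }L^2.$$

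Next let $u_1=\operatorname{Op}(\sigma_3)\tilde u$, where $\sigma_3(\tau,y,\eta)$ equals $1$ on the box of size $2\delta$ and is supported in that of size $3\delta$. Then $D_tu_1=o(\ell)$ in $L^2(\{|t|<2\delta\})$. So, uniformly for $|t|<2\delta$,
$$u_1(t)=u_0+o(\ell),\qquad u_0=u_1(0)=O(1)\ \text{ in }L^2(\mathbb R^{n-1}).$$
Let $N(t)$ be the quantization in $(y,\eta)$ of $(i\sigma b/k)|_{\tau=0}$. The symbol $i\sigma b/k$ differs from its value at $\tau=0$ by a multiple of $\tau$, and $hD_tu_1=o(h\ell)$. We conclude that, for $|t|<\delta$,
$$(hD_t+t^mE(t))v_1=hN(t)u_0+o(h\ell).$$

Apply $V(t)^*$ and integrate in $t$. Since $v_1$ vanishes near $t=\pm\delta$, we get
$$\int_{-\delta}^\delta V(t)^*N(t)u_0\,dt=o(\ell).$$
The operator $\omega_m(E(0))$ has a uniformly bounded inverse, so Lemma 3.2 yields $N(0)u_0=o(1)$. As $b(\rho)\ne0$, the operator $N(0)$ is elliptic near $(y,\eta)=0$. Hence $\tilde u=o(1)$ microlocally near $0$, which means that $\mu=0$ near $\rho$. ∎

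### 3.4. Changes of sign (second part of the proof of Proposition 3.1)

Now $\ell=h^{1/2}$. Let $\gamma:[0,T]\to\Gamma_1\cap\{b\ne0\}$ be a segment of trajectory with $q(\gamma(0))\,q(\gamma(T))<0$. After removing full periods, we may assume that $\gamma$ is injective.

In a thin flow box around $\gamma$ in $T^*M$, with flow coordinate $t$, take a real cutoff $\sigma=\sigma_1(t)\sigma_2$ supported in $\{b\neq0\}$. Here $\sigma_1=1$ on $[0,T]$, and $\sigma_2$ is a transversal cutoff equal to $1$ on $\gamma$. Then $H\sigma$ is supported in two small sets near the ends of $\gamma$. We arrange that $g_2-1$ and $q$ have the same constant non-zero sign on each of them. Put
$$z=\operatorname{Op}(\sigma)u,\qquad B=P_2/h.$$

With $\Psi=\operatorname{Op}(\sigma/b)$, (3.1) gives $(B+i)\Psi v=iz+o(\ell)$ and $\Psi v=o(\ell)$. Therefore

$$\|(B+i)^{-1}z\|^2=o(h).\tag{3.3}$$

Let $Q=\psi(h^2L_1)P_1$, where $\psi\in C_c^\infty(\mathbb R)$ is real and $\psi(g_1)=1$ near $\operatorname{supp}\sigma$. Let $F$ be a smooth real function equal to $\pm1$ on $\pm[1,\infty)$. We claim that

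$$\big\|(B-i)\,[Q,F(B)]\,(B+i)\big\|=O(1).\tag{3.4}$$

To see this, write
$$[Q,F(B)]=\frac1{2\pi}\int\widehat{F'}(s)\,e^{isB}C_s\,ds,\qquad C_s=\int_0^1e^{-i\theta sB}[Q,B]e^{i\theta sB}d\theta .$$
All iterated commutators of $Q$ with $B$ are $O(1)$. So are, therefore, all $s$-derivatives of $C_s$ and of $[C_s,B]$. Move the factor $B+i$ to the left of $C_s$, replace $Be^{isB}$ by $D_se^{isB}$, and integrate by parts twice. Since $\widehat{F'}$ is a Schwartz function, (3.4) follows.

By (3.3) and (3.4),
$$2\,|\operatorname{Im}\langle F(B)z,Qz\rangle|=|\langle[Q,F(B)]z,z\rangle|=o(h).$$
On the other hand, $Qz=-ih\operatorname{Op}(H\sigma)u+o(h)$. Since $g_2\ne1$ on $\operatorname{supp}H\sigma$, the functional calculus gives
$$F(B)\operatorname{Op}(H\sigma)=\operatorname{Op}\big((\operatorname{sgn}q)H\sigma\big)+O(h).$$
Dividing by $h$ and passing to the limit, we obtain
$$\int(\operatorname{sgn}q)\,H(\sigma^2)\,d\mu=0.$$
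By invariance, $\mu=dt\otimes\mu_0$ in the flow box. The two ends contribute with the same sign, so the left side is $\pm2\int\sigma_2^2\,d\mu_0$. Hence $\mu=0$ near $\gamma$. This completes the proof of Proposition 3.1. ∎

## 4. Resolvent asymptotics

### 4.1. The upper bound (proof of Theorem 1)

The operator $\mathcal A$ has compact resolvent, and it is injective because $\mathbf L>0$. Suppose that $i\lambda\ne0$ is an imaginary eigenvalue, with eigenvector $(w,i\lambda w)$. The energy identity gives $v=0$ on $\Omega$. Hence $bv=0$, and the second equation gives $bu=0$. So $u$ is an eigenfunction of $L_1$ vanishing on an open set, and $u=0$ by unique continuation. In the same way $v=0$. Thus $\mathcal A$ has no spectrum on $i\mathbb R$.

Put $h=1/\lambda$, $A_\lambda=P_1/h$, $B_\lambda=P_2/h$ and
$$\mathcal P=h\mathbf L-\lambda+i\mathbf D=\begin{pmatrix}A_\lambda&ib\\-ib&B_\lambda+ia\end{pmatrix}.$$
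If $(w,\dot w)=X(\lambda)(F_0,F_1)$, then

$$\mathcal P\dot w=iF_1-h\mathbf LF_0,\qquad w=-ih(\dot w+F_0).\tag{4.1}$$

Let $\mathcal P_0=h\mathbf L+\lambda$ and $Z=2\lambda-i\mathbf D$, so that $\mathcal P=\mathcal P_0-Z$ and
$$\mathcal P^{-1}=\mathcal P_0^{-1}+\mathcal P_0^{-1}Z\mathcal P_0^{-1}+\mathcal P_0^{-1}Z\mathcal P^{-1}Z\mathcal P_0^{-1}.$$
Between the semiclassical Sobolev spaces $H_h^{-1}$ and $H_h^1$, the operator $\mathcal P_0^{-1}$ is $O(h)$. So $\mathcal P^{-1}$ has norm $O(1+\|\mathcal P^{-1}\|_{L^2\to L^2})$ there, and (4.1) gives

$$\|X(\lambda)\|\lesssim1+\|\mathcal P^{-1}\|_{L^2\to L^2}.\tag{4.2}$$

We also need the classical scalar estimate [RT]

$$\|v\|\lesssim\|(B_\lambda+ia)v\|\qquad(\lambda\text{ large}).\tag{4.3}$$

If it failed, some normalized sequence would satisfy $a^{1/2}v\to0$ and $B_\lambda v\to0$. Its semiclassical measure would be an invariant probability measure on $\Gamma_2$ vanishing over $\Omega$, contrary to Assumption 1.

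Let $\ell=h^{1/(m+1)}$, and suppose that $\|\mathcal P^{-1}\|=O(\ell^{-2})$ is false. Then there is a sequence $w=(u,v)$ with $\|w\|=1$ and $\mathcal Pw=o(\ell^2)$. Green's formula gives
$$\|a^{1/2}v\|^2=\operatorname{Im}\langle\mathcal Pw,w\rangle=o(\ell^2).$$
Since $\operatorname{supp}b\subset\Omega$, the relations (3.1) hold. By Proposition 3.1, $\mu$ vanishes near every point of $\mathcal G_m$.

If $\mathcal G_m=\Gamma_1$, it follows that $u\to0$. On an Anosov surface we use the theorem of Dyatlov, Jin and Nonnenmacher [DJN, Theorem 2]. It states that, for every $\sigma\in C_c^\infty(T^*M)$ not vanishing identically on $\Gamma_1$, and for small $h$,
$$\|u\|\le C\|\operatorname{Op}(\sigma)u\|+C\,\frac{\log(1/h)}h\,\|P_1u\|.$$
The theorem is stated for the Laplace–Beltrami operator. Our $L_1$ is conjugate to that operator plus a smooth potential, and the resulting error is absorbed for small $h$. Choose $\sigma$ supported in an open set where $\mu=0$. Since $\ell\log(1/h)\to0$, we again get $u\to0$.

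In both cases (4.3) gives $v\to0$, which contradicts $\|w\|=1$. The theorem follows from (4.2). ∎

### 4.2. A lower bound in terms of the mean transfer

Let $\Lambda_j=L_j^{1/2}$ and $\langle s\rangle=(1+s^2)^{1/2}$. For large $\lambda_0$ and a constant $R_2$, put
$$K=\langle\Lambda_2-\lambda_0\rangle^{-1}b,\qquad\Pi=\mathbf 1_{[\lambda_0-R_2,\lambda_0+R_2]}(\Lambda_1).$$

**Proposition 4.1.** *For suitable constants $R$ and $R_2$,*
$$G(\lambda_0)\gtrsim\lambda_0^{\,n-1}\big/\|K\Pi\|_{HS}^2,$$
*where $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm.*

*Proof.* Hörmander's Weyl law [Ho] has remainder $O(\lambda^{n-1})$. So there is $R_0$ such that $\Lambda_1$ has at least $\lambda_0^{n-1}$ orthonormal eigenfunctions $\phi_k$ with eigenvalues $\lambda_k\in[\lambda_0-R_0,\lambda_0+R_0]$. Let $\Phi_k$ be the unit vector of the energy space with $w=0$ and $\dot w=(\phi_k,0)$. Let $(u_k(\lambda),v_k(\lambda))$ be the velocity component of $X(\lambda)\Phi_k$. By (4.1),

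$$A_\lambda u_k+ibv_k=i\phi_k,\qquad(B_\lambda+ia)v_k=ibu_k.\tag{4.4}$$

*Step 1: a sum rule.* The function $m_k(z)=\langle(z-\mathcal A)^{-1}\Phi_k,\Phi_k\rangle$ has non-negative real part for $\operatorname{Re}z>0$, and $zm_k(z)\to1$ as $z\to+\infty$. By the Herglotz theorem,
$$m_k(z)=\int\frac{d\nu_k(\lambda)}{z-i\lambda}$$
for a probability measure $\nu_k$. The density of $\nu_k$ is
$$\pi^{-1}\operatorname{Re}m_k(i\lambda)=\pi^{-1}\|a^{1/2}v_k(\lambda)\|^2.$$

When $\mathbf D=0$, the function $m_k$ equals $z/(z^2+\lambda_k^2)$. Take $z=r+i\lambda_k$ with $r=6\|\mathbf D\|$. The resolvent identity gives
$$\int\frac{r^2\,d\nu_k(\lambda)}{r^2+(\lambda-\lambda_k)^2}=r\operatorname{Re}m_k(z)\ge\frac12-\frac{\|\mathbf D\|}{r}=\frac13 .$$
Hence $\nu_k([\lambda_k-3r,\lambda_k+3r])\ge1/5$. With $R\ge R_0+3r$ and $I=[\lambda_0-R,\lambda_0+R]$, we obtain

$$\lambda_0^{n-1}\lesssim\sum_k\int_I\|v_k(\lambda)\|^2d\lambda.\tag{4.5}$$

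*Step 2: localization in frequency.* By (4.3), the operator
$$(B_\lambda+ia)^{-1}(B_\lambda+i)=1+i(B_\lambda+ia)^{-1}(1-a)$$
is uniformly bounded. The second equation of (4.4) thus gives $\|v_k\|\le C_R\|Ku_k\|$ for $\lambda\in I$. For $R_2>R$, the first equation gives
$$\|(1-\Pi)u_k\|\le\frac{\|b\|_\infty}{R_2-R}\|v_k\|.$$
Taking $R_2$ large, we conclude that

$$\|v_k(\lambda)\|\le2C_R\|K\Pi u_k(\lambda)\|\qquad(\lambda\in I).\tag{4.6}$$

*Step 3: integration in $\lambda$.* Let $\varepsilon=1/G(\lambda_0)$. For $\lambda\in I$ we have
$$X(\lambda)^*=(1+\varepsilon X(\lambda)^*)(\varepsilon-i\lambda-\mathcal A^*)^{-1},$$
and the first factor has norm at most $2$. By Plancherel's theorem and contractivity, every vector $\Phi$ satisfies
$$\int_I\|X(\lambda)^*\Phi\|^2d\lambda\le8\pi\int_0^\infty e^{-2\varepsilon t}\|e^{t\mathcal A^*}\Phi\|^2dt\le4\pi G(\lambda_0)\|\Phi\|^2.$$
Let $J$ be the map which extracts the first velocity component. Computing the Hilbert–Schmidt norm through the adjoint, we get
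$$\sum_k\int_I\|K\Pi u_k\|^2d\lambda\le\int_I\|K\Pi JX(\lambda)\|_{HS}^2\,d\lambda\le4\pi G(\lambda_0)\|K\Pi\|_{HS}^2.$$
Together with (4.5) and (4.6), this proves the proposition. ∎

### 4.3. Size of the mean transfer (proof of Theorem 2)

Put $h=1/\lambda_0$. The operator $K$ is linear in $b$, so a partition of unity allows us to assume that $b$ has small support.

Choose a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-R_2,R_2]$ and $\operatorname{supp}\hat\chi\subset(-\delta,\delta)$, where $\delta$ is small. For fixed small $\epsilon>0$,
$$\Pi\le\chi(\Lambda_1-\lambda_0),\qquad\langle s\rangle^{-2}\lesssim h^2+\sum_{|k|\le\epsilon/h}\langle k\rangle^{-2}\chi(s-k).$$
Consequently, for any differential operator $Y$,

$$\|\langle\Lambda_2-\lambda_0\rangle^{-1}Y\Pi\|_{HS}^2\lesssim h^2\|Y\Pi\|_{HS}^2+\sup_{|h\nu-1|\le\epsilon}\operatorname{tr}\big(\chi(\Lambda_2-\nu)\,Y\chi(\Lambda_1-\lambda_0)Y^*\big).\tag{4.7}$$

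For $Y=b$, the first term is $O(h^{3-n})$ by the Weyl law. In the trace we may replace $b$, up to $O(h^\infty)$, by
$$Y'=\psi(h\Lambda_2)\,b\,\psi(h\Lambda_1),$$
where $\psi=1$ on $[1-2\epsilon,1+2\epsilon]$ and $\operatorname{supp}\psi\subset[1-3\epsilon,1+3\epsilon]$. For small $\epsilon$, the operator $Y'$ is microlocalized in any prescribed neighborhood of $\Sigma\cap\operatorname{supp}b$.

*Proof of (1).* Here $Y'=O(h^\infty)$. So $\|K\Pi\|_{HS}^2\lesssim h^{3-n}$, and Proposition 4.1 gives $G\gtrsim h^{-2}$.

*Proof of (2).* Let $p_j=g_j^{1/2}$. If $dp_1$ and $dp_2$ were proportional at a point of $\Sigma$, Euler's identity would give $dq=0$ there. Hence they are independent near $\Sigma\cap\operatorname{supp}b$.

For $|t|,|s|<\delta$, the operator $Y'e^{it\Lambda_1}Y'^*$, and microlocally near its wave front set the operator $e^{is\Lambda_2}$, have kernels of the form
$$(2\pi h)^{-n}\int e^{i(S_j-y\cdot\xi)/h}\alpha_j\,d\xi\qquad(j=1,2)$$
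modulo $O(h^\infty)$ [Zw, Chapter 10]. The amplitudes $\alpha_j$ are bounded symbols depending on the time and on $(x,\xi)$, and
$$S_1=x\cdot\xi+tp_1+O(t^2),\qquad S_2=x\cdot\xi+sp_2+O(s^2).$$
By Plancherel's theorem in $y$, the trace in (4.7) equals
$$(2\pi h)^{-n}\int e^{i\Theta/h}\alpha\;dx\,d\xi\,dt\,ds+O(h^\infty),\qquad\Theta=t(p_1-1)-s(p_2-h\nu)+O(t^2+s^2).$$
Here $\alpha$ is a bounded symbol supported near $\Sigma\cap\operatorname{supp}b$, and the remainder in $\Theta$ may be differentiated in $(x,\xi)$.

For small $\delta$, we have $|\nabla_{x,\xi}\Theta|\gtrsim|t|+|s|$ on $\operatorname{supp}\alpha$, while all $(x,\xi)$-derivatives of $\Theta$ are $O(|t|+|s|)$. Integration by parts shows that the integral in $(x,\xi)$ is $O\big((1+(|t|+|s|)/h)^{-3}\big)$. The trace is therefore $O(h^{2-n})$, and $G\gtrsim h^{-1}$.

*Proof of (3).* By (1), we may assume that $c-1=ef^k$ near $\operatorname{supp}b$, with $f$ a coordinate function. Let $\ell=h^{1/(k+1)}$.

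For a semiclassical differential operator $D$ and $h\nu\in[1/2,2]$, we have the kernel bound

$$\big|\big(D\chi(\Lambda_j-\nu)D^*\big)(x,y)\big|\lesssim h^{1-n}\big(1+d(x,y)/h\big)^{-(n-1)/2}.\tag{4.8}$$

This is the standard consequence of the short-time parametrix and of stationary phase on the cospheres [So, §5.1]. We use it for two types of weights $\omega$.

- If $|\omega|\lesssim\ell\langle f/\ell\rangle^{-1}$, then (4.8) on the diagonal gives
$$\|\omega D\Pi\|_{HS}^2\lesssim h^{1-n}\|\omega\|_{L^2}^2\lesssim h^{1-n}\ell^3.$$
- If $|\omega|\lesssim\langle f/\ell\rangle^{-2}$, then (4.7) and (4.8) give
$$\|\langle\Lambda_2-\lambda_0\rangle^{-1}\omega D\Pi\|_{HS}^2\lesssim h^{3-n}+h^{1-n}\iint\frac{|\omega(x)\omega(y)|}{(h+d(x,y))^{n-1}}\,dx\,dy\lesssim h^{1-n}\ell^2\log\frac1h.$$
The last step follows by integrating first over the level sets of $f$.

It remains to reduce $b$ to such weights. Write $A=A_{\lambda_0}$ and $B=B_{\lambda_0}$. Since $g_2=cg_1$,
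$$B=cA+\frac{c-1}h+D_0,$$
where $D_0$ is a semiclassical differential operator of order one. Let $\theta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and set
$$\zeta=\frac{hb\,(1-\theta(f/\ell))}{c-1}=\ell\,\frac be\,\eta(f/\ell),\qquad\eta(s)=\frac{1-\theta(s)}{s^k}.$$
Then
$$b=B\zeta+b\,\theta(f/\ell)-c[A,\zeta]-c\zeta A-D_0\zeta.$$

The functions $\zeta$, $h\nabla\zeta$ and $h\nabla^2\zeta$ are weights of the first type, because $h/\ell\le\ell$. The function $b\,\theta(f/\ell)$ is of the second type, and $\nabla\zeta$ is a sum of one weight of each type. The commutator $[A,\zeta]$ is a sum of terms $(\nabla\zeta)\,h\nabla$ and multiplications by weights of the first type. Moreover $A\Pi=\Pi A\Pi$ is bounded. Finally, $B=(\Lambda_2-\lambda_0)(h\Lambda_2+1)$, so
$$\|\langle\Lambda_2-\lambda_0\rangle^{-1}B\zeta\Pi\|_{HS}\lesssim\|\zeta\Pi\|_{HS}+\|h\nabla\circ\zeta\,\Pi\|_{HS},$$
which involves only weights of the first type.

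Altogether $\|K\Pi\|_{HS}^2\lesssim h^{1-n}\ell^2\log(1/h)$. Since $\ell\le h^{1/(m+1)}$, Proposition 4.1 gives the result. ∎

### 4.4. Dimension one (proof of Theorem 3)

We begin with three properties of $\kappa$.

- Multiplication by a smooth non-vanishing function is invertible on $H^{-1}(0,2)$. Hence $\kappa(\lambda')\asymp\kappa(\lambda)$ when $\lambda'-\lambda$ is bounded.
- Testing against a cutoff times $be^{i\lambda\varphi}$ gives $\kappa(\lambda)\gtrsim h^2$, where $h=1/\lambda$.
- By one integration by parts, $e^{\pm i\lambda(\tau_1+\tau_2)}$ is $O(h)$ in $H^{-1}(0,2)$.

On $[0,2]$, the equation $P_je=0$ has Liouville–Green solutions
$$e_j^\pm=\alpha_j(x)e^{\pm i\lambda\tau_j}+O(h),$$
where $\alpha_j>0$ is smooth and the expansion may be differentiated once with $hD_x$.

*Upper bound.* Let $\ell=\kappa(\lambda)^{1/2}$, and suppose that $\|w\|=1$ and $\mathcal Pw=o(\ell^2)$ along a sequence. If $\ell/h$ is bounded along a subsequence, this contradicts the bound $\|\mathcal P^{-1}\|=O(h^{-2})$ of Section 4.1. So we may assume that $h=o(\ell)$.

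As before, (3.1) holds. Variation of constants gives
$$u=\gamma_+e_1^++\gamma_-e_1^-+o(\ell)\quad\text{on }[0,2],$$
with bounded coefficients $\gamma_\pm$. Let $v_1=\theta_0v$, where $\theta_0\in C_c^\infty(\Omega)$ equals $1$ near $\operatorname{supp}b$. By ellipticity, $hv'=o(\ell)$ locally in $\Omega$. Hence $v_1$ and $hv_1'$ are $o(\ell)$, and $B_\lambda v_1=ibu+o(\ell)$.

Let $\varrho\,dx$ be the density on $M$. Then
$$\varrho\,e_2^-B_\lambda v_1=\frac d{dx}\Big[h\varrho c_2^2\big(v_1(e_2^-)'-v_1'e_2^-\big)\Big],$$
and the bracket is $o(\ell)$ in $L^2(0,2)$. It follows that $\varrho\,e_2^-bu=o(\ell)$ in $H^{-1}(0,2)$. Inserting the expression for $u$, we obtain
$$|\gamma_+|\,\ell\lesssim h+o(\ell).$$
Thus $\gamma_+\to0$, and the same argument with $e_2^+$ gives $\gamma_-\to0$. So $u\to0$, and $v\to0$ by (4.3). This contradiction and (4.2) prove that $G\lesssim1/\kappa$.

*Lower bound.* The rank of $\Pi$ is bounded. By Proposition 4.1, it suffices to show that
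$$|\langle b\phi,z\rangle|\lesssim\kappa(\lambda_0)^{1/2}$$
whenever $\phi$ is a normalized eigenfunction of $\Lambda_1$ in the range of $\Pi$ and $\|\langle\Lambda_2-\lambda_0\rangle z\|\le1$.

The part of $z$ in $\{\Lambda_2>2\lambda_0\}$ has norm $O(h)$, so we may assume that $\|z\|+\|B_{\lambda_0}z\|\lesssim1$. Variation of constants then gives
$$z=z_+e_2^++z_-e_2^-,\qquad\|z_\pm\|_{H^1(0,2)}\lesssim1.$$
The function $\phi$ is a bounded combination of the solutions $e_1^\pm$ at its own eigenvalue. Write the integral over the circle as an integral over $(0,2)$ against a function in $C_c^\infty(0,2)$ whose integer translates sum to $1$. The terms with phase $\pm\lambda_0\varphi$ are $O(\kappa(\lambda_0)^{1/2})$, and all other terms are $O(h)$. This proves that $G\gtrsim1/\kappa$.

*Exponential stability.* By the Gearhart–Prüss theorem [Pr], the semigroup is exponentially stable exactly when $X$ is bounded on $\mathbb R$. By the above, this means that $\liminf_{\lambda\to\infty}\kappa(\lambda)>0$.

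Suppose that $\varphi$ is constant on a set $S\subset\{b\ne0\}$ of positive measure. Since $\varphi(x+1)-\varphi(x)$ is constant, we may take $S\subset(0,2)$. If $\kappa\to0$ along a sequence, then $be^{i\lambda\varphi}\to0$ weakly in $L^2(0,2)$. This is impossible, because
$$\Big|\int_Sb^2e^{i\lambda\varphi}dx\Big|=\int_Sb^2dx>0.$$

Conversely, suppose that no such set exists. With $\mathcal K$ the bounded Dirichlet Green function of $1-\partial_x^2$ on $(0,2)$,
$$\kappa(\lambda)=\iint\mathcal K(x,y)\,b(x)b(y)\,e^{i\lambda(\varphi(x)-\varphi(y))}dx\,dy.$$
As in Wiener's lemma, the mean of $\kappa$ over $[0,T]$ converges, as $T\to\infty$, to the integral of $\mathcal K(x,y)b(x)b(y)$ over $\{\varphi(x)=\varphi(y)\}$. That integral vanishes by Fubini's theorem. Hence $\liminf\kappa=0$, and the proof is complete. ∎

## References

[ACK] F. Alabau, P. Cannarsa, V. Komornik, *Indirect internal stabilization of weakly coupled evolution equations*, J. Evol. Equ. 2 (2002).

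[AFH] M. Assal, S. Fujiié, K. Higuchi, *Semiclassical resonance asymptotics for systems with degenerate crossings of classical trajectories*, Int. Math. Res. Not. 2024, no. 8, 6879–6905; arXiv:2211.11651.

[AKS] F. Ammar-Khodja, S. Kerbal, A. Soufyane, *Stabilization of the nonuniform Timoshenko beam*, J. Math. Anal. Appl. 327 (2007).

[AWY] F. Alabau-Boussouira, Z. Wang, L. Yu, *A one-step optimal energy decay formula for indirectly nonlinearly damped hyperbolic systems coupled by velocities*, ESAIM Control Optim. Calc. Var. 23 (2017); arXiv:1503.04126.

[BT] A. Borichev, Y. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010).

[DJN] S. Dyatlov, L. Jin, S. Nonnenmacher, *Control of eigenfunctions on surfaces of variable curvature*, J. Amer. Math. Soc. 35 (2022).

[DLL] B. Dehman, J. Le Rousseau, M. Léautaud, *Controllability of two coupled wave equations on a compact manifold*, Arch. Ration. Mech. Anal. 211 (2014).

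[FMW] S. Fujiié, A. Martinez, T. Watanabe, *Widths of resonances above an energy-level crossing*, J. Funct. Anal. 280 (2021), 108918.

[GKMW] S. Gerbi, C. Kassem, A. Mortada, A. Wehbe, *Exact controllability and stabilization of locally coupled wave equations: theoretical results*, arXiv:2003.14001.

[Ho] L. Hörmander, *The spectral function of an elliptic operator*, Acta Math. 121 (1968).

[KMTW] C. Kassem, A. Mortada, L. Toufayli, A. Wehbe, *Local indirect stabilization of N-d system of two coupled wave equations under geometric conditions*, C. R. Math. Acad. Sci. Paris 357 (2019).

[KR] I. Kamotski, M. Ruzhansky, *Regularity properties, representation of solutions, and spectral asymptotics of systems with multiplicities*, Comm. Partial Differential Equations 32 (2007).

[Pr] J. Prüss, *On the spectrum of $C_0$-semigroups*, Trans. Amer. Math. Soc. 284 (1984).

[RT] J. Rauch, M. Taylor, *Exponential decay of solutions to hyperbolic equations in bounded domains*, Indiana Univ. Math. J. 24 (1974).

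[Sj] J. Sjöstrand, *Asymptotic distribution of eigenfrequencies for damped wave equations*, Publ. Res. Inst. Math. Sci. 36 (2000).

[So] C. D. Sogge, *Fourier Integrals in Classical Analysis*, Cambridge University Press, 1993.

[Sou] A. Soufyane, *Stabilisation de la poutre de Timoshenko*, C. R. Acad. Sci. Paris Sér. I 328 (1999).

[Zw] M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.
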